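\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Exposed boundary representations]{Exposed boundary representations of operator spaces, and a noncommutative Straszewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define exposed representations of an operator space $X$. Such a representation is singled out by a compact matrix over $X$: it is a direct summand of every complete contraction at which the matrix attains its norm. We prove that a generic compact matrix over an arbitrary operator space exposes a boundary representation of the closed span of its entries. We deduce that every separable operator space is completely normed by its exposed boundary representations. This strengthens the theorem of Fuller, Hartz, and Lupini, as well as the theorems of Arveson and of Davidson and Kennedy for operator systems. We also obtain enough peaking representations when the triple envelope is of type I. Examples show that finite matrices do not suffice, and that a nonseparable space may have no exposed representation.
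\end{abstract}
\maketitle

\section{Introduction}

Much of the usefulness of convexity comes from the fact that a convex set can be rebuilt from a small part of its boundary. By the Krein--Milman theorem, a Banach space is normed by the extreme points of its dual ball. For separable spaces more is true, by work going back to Mazur \cite{Mazur} and Straszewicz \cite{Str}. It is enough to use the weak* \emph{exposed} points, each of which is the only norming functional of some vector. For a separable function system, this says that the peak points are dense in the Choquet boundary; see \cite[Section 8]{Phelps}.

The noncommutative form of the first statement is well understood. Arveson introduced boundary representations in \cite{Arv69}. After Dritschel and McCullough \cite{DM} had constructed maximal dilations, he proved by disintegration that the boundary representations of a separable operator system completely norm it \cite{Arv08}. Kleski showed that the supremum involved is a maximum \cite{Kleski}. Davidson and Kennedy removed separability \cite{DK15}, and later obtained a noncommutative Krein--Milman theorem and integral representations \cite{DK19}. Fuller, Hartz, and Lupini defined boundary representations of operator spaces, and proved that they completely norm every operator space \cite[Theorem 2.9]{FHL}.

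Less is known about the second statement. The matrix exposed points of Kriel \cite{Kriel} and of Klep and \v{S}trekelj \cite{KS} satisfy a Straszewicz--Klee theorem. However, they act on finite-dimensional spaces, and in general they are not boundary representations. Arveson's peaking representations \cite{Arv11} are boundary representations, and they exhaust the boundary for operator systems in matrix algebras \cite{ArvIII}. Strong and local variants have been studied by Davidson and Passer \cite{DP} and by Clou\^atre and Thompson \cite{CT1,CT2}. But peaking representations need not exist. Kleski pointed this out, and raised the problem of determining when they do exist and when the classical results on peak points have noncommutative analogs \cite[end of Section 3]{Kleski}.

Our aim is to prove the second statement for boundary representations. We allow the exposing element $x$ to be an infinite \emph{compact} matrix over the operator space $X$. As in \cite{CT2}, we ask that its norm be attained at a vector. We say that $x$ exposes $\pi$ if $x$ attains its norm at $\pi$, and every complete contraction at which $x$ attains its norm contains $\pi$ as a direct summand, with matching norming vectors. Our main result, Theorem \ref{Thm:main}, asserts that a generic compact matrix over any operator space exposes a boundary representation of the closed span of its entries. It implies \cite[Theorem 2.9]{FHL}. For separable $X$ it shows that \emph{the exposed boundary representations alone completely norm $X$}. To our knowledge this is new even for finite-dimensional operator systems. Regarding Kleski's problem, we deduce that a separable operator space has enough representations that peak at a compact matrix if its triple envelope is of type I. It has enough peaking representations in Arveson's original sense if the irreducible representations of the envelope are finite-dimensional.

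The proof has two ingredients. One is Mazur's argument that smooth points are generic. The other is the observation that, if the rows and the columns of $x$ have dense spans, then the coordinates of any norming vectors span a reducing pair of subspaces. This takes the place of the iterated dilations of \cite{DM,Arv08,DK15}. In the separable case no earlier existence theorem for boundary representations is used. In the nonseparable case we rely on \cite{DK15,FHL} for one step, the passage from the span of the entries to all of $X$.

Three sections follow. Section \ref{Sec:exposed} introduces exposed representations and contains the main theorem, together with a probabilistic version. Section \ref{Sec:peaking} treats peaking representations, and gives examples that mark the limits of the results. Section \ref{Sec:systems} specializes them to operator systems.

\section{Exposed representations of an operator space}\label{Sec:exposed}

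\subsection{Notation and preliminaries}

Operator spaces are assumed to be complete and nonzero. Results from \cite{FHL} are numbered as in the arXiv version. Let $\phi:X\to B(H,K)$ be a complete contraction. A pair of closed subspaces $H_0\subset H$ and $K_0\subset K$ \emph{reduces} $\phi$ if $\phi(X)H_0\subset K_0$ and $\phi(X)^*K_0\subset H_0$. Equivalently, the corresponding projections satisfy $q\phi(s)=\phi(s)p$ for $s\in X$. The compression of $\phi$ to a reducing pair is a \emph{direct summand} of $\phi$. The map $\phi$ is \emph{irreducible} if only $(0,0)$ and $(H,K)$ reduce it. A \emph{dilation} of $\phi$ is a complete contraction $X\to B(\widetilde H,\widetilde K)$, where $H\subset\widetilde H$ and $K\subset\widetilde K$, whose compression to $(H,K)$ is $\phi$. We call $\phi$ \emph{maximal} if $(H,K)$ reduces each of its dilations. Two maps are \emph{equivalent} if they are intertwined by a pair of unitaries.

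A \emph{boundary representation} of $X$ is an irreducible maximal map of completely bounded norm one. By \cite[Lemma 2.5 and Proposition 2.6]{FHL}, this agrees with the definition given there. In particular, a boundary representation extends uniquely to an irreducible representation of any ternary ring of operators (TRO) generated by $X$. We use the same symbol for the extension.

Let $\K$ be the algebra of compact operators on $\ell^2$, with matrix units $e_{ij}$. The space $\K(X)=\K\otimes_{\min}X$ of \emph{compact matrices} over $X$ is the completion of $\bigcup_nM_n(X)$, and it is a $\K$-bimodule. For $x=[x_{ij}]\in\K(X)$, let $X_x$ be the closed linear span of the entries $x_{ij}$. The truncations of $x$ converge to $x$, so $x\in\K(X_x)$. We write $H^\infty=\ell^2\otimes H$, and we let operators on $H$ act coordinatewise on $H^\infty$. The operator $[\phi(x_{ij})]:H^\infty\to K^\infty$ is denoted by $\phi(x)$. Its norm is at most $\|x\|$.

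\subsection{Norming triples}

Fix a nonzero $x\in\K(X)$. A \emph{norming functional} for $x$ is an $f\in\K(X)^*$ with $\|f\|=1$ and $f(x)=\|x\|$. If there is only one, then $x$ is \emph{smooth}. A \emph{norming triple} $(\phi,\xi,\eta)$ for $x$ consists of a complete contraction $\phi:X\to B(H,K)$ and unit vectors $\xi=(\xi_j)\in H^\infty$ and $\eta=(\eta_i)\in K^\infty$ such that $\langle\phi(x)\xi,\eta\rangle=\|x\|$. When such vectors exist, we say that $x$ \emph{attains its norm at} $\phi$. The equality case of the Cauchy--Schwarz inequality gives
\begin{equation}\label{Eq:eigen}
\phi(x)\xi=\|x\|\eta\qquad\text{and}\qquad\phi(x)^*\eta=\|x\|\xi .
\end{equation}
A norming triple defines the norming functional $f(y)=\langle\phi(y)\xi,\eta\rangle$. Using \eqref{Eq:eigen}, we find that
\begin{equation}\label{Eq:gram}
f(xe_{ij})=\|x\|\langle\xi_j,\xi_i\rangle,\qquad
f(e_{ij}x)=\|x\|\langle\eta_j,\eta_i\rangle,\qquad
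f(e_{ij}\otimes s)=\langle\phi(s)\xi_j,\eta_i\rangle
\end{equation}
for $i,j\in\N$ and $s\in X$. Let $H_\xi$ and $K_\eta$ be the closed linear spans of the coordinates of $\xi$ and of $\eta$. The triple is \emph{minimal} if $H_\xi=H$ and $K_\eta=K$. Compressing $\phi$ to $(H_\xi,K_\eta)$ always yields a minimal norming triple with the same functional.

The next lemma is standard. It shows that every norming functional comes from a norming triple.

\begin{lemma}\label{Lem:coefficient}
Suppose that $X\subset B(L)$, and that $f\in\K(X)^*$ has norm one. Then there are a $*$-representation $\theta:B(L)\to B(H)$ and unit vectors $\xi,\eta\in H^\infty$ such that $f(y)=\langle\theta(y)\xi,\eta\rangle$ for $y\in\K(X)$.
\end{lemma}

\begin{proof}
Extend $f$ to a functional of norm one on the C*-algebra $\K\otimes B(L)$. By the polar decomposition and the GNS construction, the extension has the form $\langle\rho(\cdot)\xi,\eta\rangle$ for a nondegenerate representation $\rho$ and unit vectors $\xi,\eta$. Every nondegenerate representation of $\K\otimes B(L)$ is unitarily equivalent to one of the form $\mathrm{id}\otimes\theta$.
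\end{proof}

\subsection{Exposed representations}

\begin{definition}\label{Def:exposed}
A nonzero $x\in\K(X)$ \emph{exposes} a complete contraction $\pi:X\to B(H,K)$ if there is a minimal norming triple $(\pi,\xi,\eta)$ for $x$ with the following property. For every norming triple $(\phi,\xi',\eta')$ for $x$, where $\phi:X\to B(H',K')$, there are isometries $v:H\to H'$ and $w:K\to K'$ such that $v\xi=\xi'$, $w\eta=\eta'$, and
\begin{equation}\label{Eq:intertwine}
\phi(s)v=w\pi(s)\qquad\text{and}\qquad\phi(s)^*w=v\pi(s)^*\qquad(s\in X).
\end{equation}
An \emph{exposed representation} of $X$ is a map that is exposed by some element of $\K(X)$.
\end{definition}

The relations \eqref{Eq:intertwine} say that $(vH,wK)$ reduces $\phi$, and that the corresponding summand is equivalent to $\pi$. In particular, every irreducible map at which $x$ attains its norm is equivalent to $\pi$.

\begin{proposition}\label{Prop:boundary}
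Every exposed representation of $X$ is a boundary representation of $X$.
\end{proposition}

\begin{proof}
Let $x$ and $(\pi,\xi,\eta)$ be as in Definition \ref{Def:exposed}. Since $\|\pi(x)\|=\|x\|$, we have $\|\pi\|_{cb}=1$. If $\phi$ is a dilation of $\pi$, then $(\phi,\xi,\eta)$ is a norming triple. The associated isometries fix the coordinates of $\xi$ and $\eta$, so by minimality they are the inclusions of $H$ and $K$. Hence $(H,K)$ reduces $\phi$, and $\pi$ is maximal.

Now let $p,q$ be projections with $q\pi(s)=\pi(s)p$ for all $s\in X$. By \eqref{Eq:eigen}, $\pi(x)p\xi=\|x\|q\eta$ and $\pi(x)^*q\eta=\|x\|p\xi$. Therefore $p\xi$ and $q\eta$ have the same norm $c$. If $c=0$, then $p=0$ and $q=0$ by minimality. Otherwise $(\pi,c^{-1}p\xi,c^{-1}q\eta)$ is a norming triple, and the associated isometries must be $c^{-1}p$ and $c^{-1}q$. This forces $p=1$ and $q=1$.
\end{proof}

The $i$-th \emph{row} of $x$ is $e_{1i}x\in e_{11}\K(X)$, and its $j$-th \emph{column} is $xe_{j1}\in\K(X)e_{11}$. We say that $x$ is \emph{full} in $\K(X)$ if its rows span a dense subspace of $e_{11}\K(X)$ and its columns span a dense subspace of $\K(X)e_{11}$. The following lemma is the source of maximality in our construction.

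\begin{lemma}\label{Lem:reducing}
Suppose that $x$ is full in $\K(X)$, and that $(\phi,\xi,\eta)$ is a norming triple for $x$. Then $(H_\xi,K_\eta)$ reduces $\phi$.
\end{lemma}

\begin{proof}
For $r\in e_{11}\K(X)$, let $\Lambda(r)$ be the first coordinate of $\phi(r)\xi$. The map $\Lambda$ is linear and contractive. By \eqref{Eq:eigen}, it sends the $i$-th row of $x$ to $\|x\|\eta_i$. As $x$ is full, the whole range of $\Lambda$ lies in $K_\eta$. In particular $\phi(s)\xi_j=\Lambda(e_{1j}\otimes s)\in K_\eta$ for all $s\in X$ and $j\in\N$.

Likewise, the first coordinate of $\phi(c)^*\eta$ is a contractive conjugate-linear function of $c\in\K(X)e_{11}$. Its value at the $j$-th column of $x$ is $\|x\|\xi_j$, so all its values lie in $H_\xi$. Taking $c=e_{i1}\otimes s$ gives $\phi(s)^*\eta_i\in H_\xi$.
\end{proof}

\begin{proposition}\label{Prop:criterion}
Suppose that $x$ is full and smooth in $\K(X)$. Then $x$ exposes a boundary representation of $X$.
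\end{proposition}

\begin{proof}
By Lemma \ref{Lem:coefficient} there is a minimal norming triple $(\pi,\xi,\eta)$ for $x$. Any other norming triple $(\phi,\xi',\eta')$ defines the same functional, because $x$ is smooth. The first two identities in \eqref{Eq:gram} show that $\xi_j\mapsto\xi_j'$ and $\eta_i\mapsto\eta_i'$ extend to isometries $v$ and $w$. The third shows that $w^*\phi(s)v=\pi(s)$ for $s\in X$. By Lemma \ref{Lem:reducing}, the ranges of $v$ and $w$ reduce $\phi$. Thus
\[
\phi(s)v=ww^*\phi(s)v=w\pi(s)\qquad\text{and}\qquad\phi(s)^*w=vv^*\phi(s)^*w=v\pi(s)^*.
\]
So $x$ exposes $\pi$, and Proposition \ref{Prop:boundary} applies.
\end{proof}

\subsection{The noncommutative Straszewicz theorem}

We now show that both hypotheses of Proposition \ref{Prop:criterion} hold generically, once $X$ is replaced by $X_x$. No separability assumption is made on $X$.

\begin{lemma}\label{Lem:full}
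Suppose that $Y$ is a separable subspace of $X$. For all $x$ in a dense $G_\delta$ subset of $\K(X)$, the matrix $x$ is full in $\K(X_x)$, and $Y\subset X_x$.
\end{lemma}

\begin{proof}
Fix a countable dense set $D\subset Y$. Let $\mathcal A$ be the countable family of continuous maps $\K(X)\to X$ consisting of the entry maps $x\mapsto x_{kl}$ and the constant maps with value in $D$. For $a\in\mathcal A$ and $j,m\in\N$, let $U(a,j,m)$ be the set of those $x$ for which
\[
\Big\|e_{1j}\otimes a(x)-\sum_i\lambda_ie_{1i}x\Big\|<\frac1m
\]
for some finitely supported scalar sequence $(\lambda_i)$. This is a union of open sets.

To see that $U(a,j,m)$ is dense, let $x\in M_n(X)$ and $\delta>0$. Choose $N>n$, with $N>k$ in case $a$ is the $(k,l)$ entry map. Put $x'=x+\delta e_{Nj}\otimes a(x)$. Then $a(x')=a(x)$, and the $N$-th row of $x'$ is $\delta e_{1j}\otimes a(x')$. Hence $x'\in U(a,j,m)$, and $x'\to x$ as $\delta\to0$.

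If $x$ belongs to all the sets $U(a,j,m)$, then the closed span of its rows contains every $e_{1j}\otimes x_{kl}$. It is therefore equal to $e_{11}\K(X_x)$. It also contains $e_{11}\otimes s$ for $s\in D$, so $Y\subset X_x$. Columns are treated in the same way, using $x'=x+\delta e_{iN}\otimes a(x)$ with $N$ large. The Baire category theorem completes the proof.
\end{proof}

The next lemma adapts Mazur's argument \cite{Mazur} to directions that depend on the point.

\begin{lemma}\label{Lem:smooth}
For all $x$ in a dense $G_\delta$ subset of $\K(X)$, the matrix $x$ is nonzero and smooth in $\K(X_x)$.
\end{lemma}

\begin{proof}
Write $\Delta(x,y)=\|x+y\|+\|x-y\|-2\|x\|$. Consider the countably many linear contractions $P$ on $\K(X)$ of the form $Px=\zeta e_{ij}\otimes x_{kl}$, where $\zeta^4=1$. For each such $P$ and each $m\in\N$, the set
\[
V(P,m)=\{x\in\K(X):\Delta(x,tPx)<t/m\text{ for some }t>0\}
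\]
is open. We check that it is dense. Given $z\in\K(X)$, the convex function $u\mapsto\|z+uPz\|$ on $\mathbb R$ is differentiable outside a countable set. Choose a point of differentiability $u$, as small as we please, with $\|uPz\|<1/(4m)$. Set $x=z+uPz$. Then $\Delta(x,tPz)<t/(2m)$ for small $t>0$. Since $\|Px-Pz\|<1/(4m)$, it follows that $\Delta(x,tPx)<t/m$.

Let $x\neq0$ belong to every $V(P,m)$, and let $f,g\in\K(X_x)^*$ be norming functionals for $x$. For $t>0$,
\[
t\re(f-g)(Px)=\re f(x+tPx)+\re g(x-tPx)-2\|x\|\le\Delta(x,tPx).
\]
Hence $\re(f-g)(Px)\le0$ for every $P$. Letting $\zeta$ vary, we see that $f$ and $g$ agree on all the elements $e_{ij}\otimes x_{kl}$. These span a dense subspace of $\K(X_x)$, so $f=g$.
\end{proof}

To return from $X_x$ to a nonseparable $X$ we use \cite[Corollary 2.13]{FHL}, which rests on \cite[Theorem 2.4]{DK15}. We need it in the following form. Let $\phi:X\to B(H,K)$ have completely bounded norm one, and assume that $\phi(X)H$ and $\phi(X)^*K$ span dense subspaces of $K$ and $H$. Consider finite decompositions
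\begin{equation}\label{Eq:combination}
\phi=\sum_k\alpha_k^*\phi_k\beta_k,\qquad\sum_k\alpha_k^*\alpha_k=1,\qquad\sum_k\beta_k^*\beta_k=1,
\end{equation}
with completely contractive $\phi_k$. Assume that for each of them there are $t_k\in[0,1]$ with $\alpha_k^*\alpha_k=t_k1$, $\beta_k^*\beta_k=t_k1$, and $\alpha_k^*\phi_k\beta_k=t_k\phi$. Then $\phi$ dilates to a boundary representation of $X$.

The following consequence is the version for compact matrices of the norm attainment results in \cite{Kleski,DK15}.

\begin{lemma}\label{Lem:attain}
Every nonzero $x\in\K(X)$ attains its norm at a boundary representation of $X$.
\end{lemma}

\begin{proof}
We may assume that $\|x\|=1$. Let $f$ be an extreme point of the weak* compact convex set of norming functionals for $x$. Let $(\phi,\xi,\eta)$ be a minimal norming triple with functional $f$. Then $\|\phi\|_{cb}=1$, and the density assumptions above follow from \eqref{Eq:eigen}. Given a decomposition \eqref{Eq:combination}, we have
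\[
1=\sum_k\re\langle\phi_k(x)\beta_k\xi,\alpha_k\eta\rangle\le\sum_k\|\beta_k\xi\|\,\|\alpha_k\eta\|\le\frac12\sum_k\big(\|\beta_k\xi\|^2+\|\alpha_k\eta\|^2\big)=1.
\]
Thus $\|\beta_k\xi\|^2$, $\|\alpha_k\eta\|^2$, and $\langle\phi_k(x)\beta_k\xi,\alpha_k\eta\rangle$ have a common value $t_k$. If $t_k=0$, then $\alpha_k$ and $\beta_k$ vanish by minimality, and we discard the index $k$. Otherwise $(\phi_k,t_k^{-1/2}\beta_k\xi,t_k^{-1/2}\alpha_k\eta)$ is a norming triple, with functional $f_k$, say. Since $f=\sum_kt_kf_k$, extremality gives $f_k=f$. By \eqref{Eq:gram} and minimality, $\beta_k^*\beta_k=t_k1$, $\alpha_k^*\alpha_k=t_k1$, and $\alpha_k^*\phi_k\beta_k=t_k\phi$. Hence $\phi$ dilates to a boundary representation $\sigma$, and $(\sigma,\xi,\eta)$ is a norming triple.
\end{proof}

\begin{theorem}\label{Thm:main}
Suppose that $X$ is an operator space, and $Y\subset X$ is a separable subspace. There is a dense $G_\delta$ set $G\subset\K(X)$ such that every $x\in G$ has the following properties:
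\begin{enumerate}
\item $Y\subset X_x$;
\item as an element of $\K(X_x)$, the matrix $x$ exposes a boundary representation $\pi_x$ of $X_x$;
\item $x$ attains its norm at a boundary representation of $X$, and the restriction to $X_x$ of any such representation has a direct summand equivalent to $\pi_x$.
\end{enumerate}
In particular, if $X$ is separable, then a generic element of $\K(X)$ exposes a boundary representation of $X$.
\end{theorem}

\begin{proof}
Let $G$ be the intersection of the sets provided by Lemmas \ref{Lem:full} and \ref{Lem:smooth}. Then (1) holds, and (2) follows from Proposition \ref{Prop:criterion} applied to $X_x$. Lemma \ref{Lem:attain} and (2) give (3). For the last assertion, take $Y=X$ and use (1) and (2).
\end{proof}

\begin{corollary}\label{Cor:norming}
Every separable operator space is completely normed by its exposed boundary representations. An arbitrary operator space is completely normed by the boundary representations that occur in Theorem \ref{Thm:main}(3).
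\end{corollary}

\begin{proof}
Given $z\in M_n(X)$ and $\varepsilon>0$, choose $x\in G$ with $\|x-z\|<\varepsilon$. If $x$ attains its norm at $\sigma$, then $\|\sigma(z)\|\ge\|x\|-\varepsilon\ge\|z\|-2\varepsilon$. In the separable case we take $Y=X$ and $\sigma=\pi_x$.
\end{proof}

The exposed representations cannot be avoided in the following sense. If every nonzero compact matrix attains its norm at some member of a family of irreducible maps, then the family contains every exposed representation, up to equivalence. Hence, for separable $X$, the intersection of all such families is still completely norming.

\subsection{Random compact matrices}

For separable spaces, the category argument can be replaced by an explicit random choice. The second half of the proof is the usual argument for the almost everywhere differentiability of a convex function; compare \cite{Aronszajn}.

\begin{proposition}\label{Prop:random}
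Suppose that $(s_k)$ is a sequence in the unit ball of $X$ with dense linear span, $z\in M_n(X)$, and $\varepsilon>0$. Let $g_{ijk}$ be independent random variables, uniformly distributed in the complex unit disc. Then almost surely
\[
x=z+\varepsilon\sum_{i,j,k\ge1}2^{-i-j-k}g_{ijk}\,e_{ij}\otimes s_k
\]
exposes a boundary representation $\pi$ of $X$, and $\|\pi(z)\|\ge\|z\|-2\varepsilon$.
\end{proposition}

\begin{proof}
The rescaled rows $\varepsilon^{-1}2^ie_{1i}x$, for $i>n$, are independent and identically distributed. Fix $j,k,m\in\N$. Each of these rows lies within $1/m$ of $2^{-j-k}e_{1j}\otimes s_k$ with the same positive probability, since this can be ensured by restricting finitely many of the variables to nonempty open subsets of the disc. So almost surely one of them does. The same applies to columns. Hence $x$ is almost surely full in $\K(X)$.

Let $y=e_{ij}\otimes s_k$, and condition on all the real and imaginary parts of the variables except $\re g_{ijk}$. Then $x=x'+uy$, where $x'$ is fixed and $u$ is a real random variable without atoms. The convex function $t\mapsto\|x'+ty\|$ is almost surely differentiable at $u$. In that case its derivative equals $\re f(y)$ for every norming functional $f$ of $x$. The imaginary part of $f(y)$ is determined in the same way, using $\operatorname{Im}g_{ijk}$. These countably many $y$ have dense span, so $x$ is almost surely smooth. Now apply Proposition \ref{Prop:criterion}. The estimate follows from $\|x-z\|\le\varepsilon$.
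\end{proof}

\section{Peaking representations and the triple envelope}\label{Sec:peaking}

\subsection{Smoothness in a triple cover}

An exposing matrix stays smooth when $X$ is enlarged to a TRO that it generates. This lets us identify all the representations that preserve its norm, whether or not the norm is attained at a vector.

\begin{proposition}\label{Prop:cover}
Suppose that $x\in\K(X)$ exposes $\pi$, and that $T$ is a TRO generated by $X$. Then $x$ is smooth in $\K(T)$. A representation $\sigma$ of $T$ satisfies $\|\sigma(x)\|=\|x\|$ if and only if $\ker\sigma\subset\ker\pi$.
\end{proposition}

\begin{proof}
Let $(\pi,\xi,\eta)$ be as in Definition \ref{Def:exposed}, and let $f\in\K(T)^*$ be a norming functional for $x$. By Lemma \ref{Lem:coefficient}, $f=\langle\theta(\cdot)\xi',\eta'\rangle$ for a representation $\theta$ of $T$ and unit vectors $\xi',\eta'$. Let $v,w$ be the isometries associated with the norming triple $(\theta|_X,\xi',\eta')$. The elements $t\in T$ that satisfy $\theta(t)v=w\pi(t)$ and $\theta(t)^*w=v\pi(t)^*$ form a closed subspace, which contains $X$ and is closed under the triple product. So these relations hold on $T$, and $f=\langle\pi(\cdot)\xi,\eta\rangle$. This proves smoothness.

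Suppose that $\|\sigma(x)\|=\|x\|$. Composing $\sigma$ with a norming functional for $\sigma(x)$ gives a norming functional for $x$ that vanishes on $e_{ij}\otimes t$ for all $t\in\ker\sigma$. Hence $\langle\pi(t)\xi_j,\eta_i\rangle=0$ for all $i,j$, and $\pi(t)=0$ by minimality. Conversely, if $\ker\sigma\subset\ker\pi$, then $\pi$ factors through $\sigma$, and $\|\sigma(x)\|\ge\|\pi(x)\|=\|x\|$.
\end{proof}

\subsection{Peaking representations}

Let $T$ now be the triple envelope of $X$, and let
\[
\mathcal L=\begin{bmatrix}TT^*&T\\T^*&T^*T\end{bmatrix}
\]
be its linking C*-algebra, where products stand for closed linear spans. We use two standard facts; see \cite[Chapter 8]{BLM}. The map $J\mapsto J\cap T$ is an order isomorphism between the closed ideals of $\mathcal L$ and those of $T$. Nonzero irreducible representations of $T$ correspond to those of $\mathcal L$, compatibly with kernels and with equivalence.

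An irreducible representation $\pi$ of $T$ \emph{peaks} at $x\in\K(X)$ if $\|\pi(x)\|>\|\sigma(x)\|$ for every irreducible representation $\sigma$ of $T$ that is not equivalent to $\pi$. For finite matrices this is the rectangular form of Arveson's notion \cite[Definition 7.1]{Arv11}, taken in the envelope as in \cite{CT1}.

\begin{theorem}\label{Thm:peaking}
Suppose that $X$ is a separable operator space with triple envelope $T$.
\begin{enumerate}
\item The direct sum of the exposed representations is faithful on $T$. Equivalently, they are dense in the spectrum of $\mathcal L$.
\item If $\mathcal L$ is of type I, or merely has an essential ideal of type I, then $X$ is completely normed by the exposed representations that peak at a compact matrix.
\item If all the irreducible representations of $T$ are finite-dimensional, then $X$ is completely normed by the exposed representations that peak at a finite matrix.
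\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $J$ be a nonzero closed ideal of $\mathcal L$, and let $Q:T\to T/(J\cap T)$ be the quotient map. If $Q$ were completely isometric on $X$, the universal property of the triple envelope would provide a left inverse for $Q$. This is impossible, as $J\cap T\neq0$. So $\{x\in\K(X):\|Q(x)\|<\|x\|\}$ is a nonempty open set. By Theorem \ref{Thm:main}, some $x$ in this set exposes a representation $\pi$. Since $\|\pi(x)\|=\|x\|$, this representation does not factor through $Q$. Thus $\pi(J)\neq0$.

(2) Let $N\subset\mathcal L$ be the intersection of the kernels of the representations in question, with $N=\mathcal L$ if there are none. It is enough to show that $N=0$. If not, then $N$ has nonzero intersection with the essential type I ideal, and so it contains a nonzero liminal ideal $J$. By (1), some $x$ exposes a representation $\pi$ with $\pi(J)\neq0$.

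Let $\sigma$ be irreducible with $\|\sigma(x)\|=\|x\|$. By Proposition \ref{Prop:cover}, $\ker\sigma\subset\ker\pi$. Hence $\sigma|_J$ and $\pi|_J$ are nonzero irreducible representations of $J$, and the second factors through the first. As $J$ is liminal, $\sigma(J)$ is the algebra of all compact operators on the space of $\sigma$. Therefore the two restrictions are equivalent, and then so are $\sigma$ and $\pi$ \cite[2.10.4]{Dixmier}. This shows that $\pi$ peaks at $x$. But then $\pi(N)=0$, which contradicts $\pi(J)\neq0$.

(3) Here $\mathcal L$ is liminal, so (2) applies. Suppose that $\pi:T\to B(H,K)$ peaks at $x$, where $H$ and $K$ are finite-dimensional. The operator $\pi(x)$ is compact, so $\langle\pi(x)\xi,\eta\rangle=\|\pi(x)\|$ for some unit vectors $\xi,\eta$. There are $n\in\N$ and an isometry $\gamma:\C^n\to\ell^2$ such that $\xi\in\gamma\C^n\otimes H$ and $\eta\in\gamma\C^n\otimes K$. Put $y=\gamma^*x\gamma\in M_n(X)$. Then $\|\pi(y)\|=\|\pi(x)\|$, while $\|\sigma(y)\|\le\|\sigma(x)\|$ for every $\sigma$. So $\pi$ peaks at $y$.
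\end{proof}

\subsection{Examples}

The first example is the classical one. It shows that Corollary \ref{Cor:norming} uses, in general, strictly fewer representations than \cite[Theorem 2.9]{FHL}, and that its supremum need not be a maximum.

\begin{example}
Let $X$ be the space of complex affine functions on the convex hull of the two closed unit discs in $\mathbb R^2$ centered at $(\pm1,0)$. Up to equivalence, its boundary representations are the evaluations at the extreme points. Suppose that $x\in\K(X)$ attains its norm at one of the extreme points $(\pm1,1)$, with vectors $\xi,\eta\in\ell^2$. The affine function $\re\langle x(\cdot)\xi,\eta\rangle$ is maximal at that point, so it is constant on the top edge. Hence $x$ attains its norm at the other point as well, and neither evaluation is exposed. The function $(a,b)\mapsto1+b$ attains its norm at no other extreme point.
\end{example}

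The second example shows that infinite matrices are necessary, even when the envelope is of type I. It also shows that $X_x$ cannot be replaced by $X$ in Theorem \ref{Thm:main}(2), even when $X$ is isomorphic to a Hilbert space.

\begin{example}\label{Ex:column}
Let $M$ be an infinite-dimensional Hilbert space, identified with $B(\C,M)$, and let $X=M\oplus M$. For a unitary $u$ on $M$, define
\[
\pi_u:X\to B(\C,M),\qquad\pi_u(a,b)=a+ub.
\]
Give $X$ the operator space structure that makes $\bigoplus_u\pi_u$ a complete isometry. Then $\|(a,b)\|=\|a\|+\|b\|$. The TRO $T_0$ generated by the range of $\bigoplus_u\pi_u$ has $T_0^*T_0$ commutative. Hence its linking algebra is of type I, and so is the quotient $\mathcal L$.

Each $\pi_u$ is surjective, hence irreducible. Each summand of $X$ is a TRO on which $\pi_u$ is a nondegenerate representation, and such representations are maximal \cite[Lemma 2.5]{FHL}. So $(\C,M)$ reduces any dilation of $\pi_u$ on both summands, and $\pi_u$ is a boundary representation. If $w\pi_u=\lambda\pi_{u'}$ for a unitary $w$ and a scalar $\lambda$, then the first summand gives $w=\lambda1$, and the second gives $u=u'$. Thus the $\pi_u$ are pairwise inequivalent.

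For a nonzero $x\in\K(X)$ we have $\pi_u(x)=A+uB$, where $A,B:\ell^2\to M^\infty$ are the compact operators $\frac12(\pi_1(x)\pm\pi_{-1}(x))$. Assume that the entries of $A$ and $B$ lie in a closed subspace $M_0$ with $\dim M_0<\dim M$. If $c$ is the compression of $u$ to $M_0$, then
\[
\|\pi_u(x)\|^2=\|A^*A+B^*B+A^*cB+B^*c^*A\|.
\]
Since $A$ and $B$ are compact, the right-hand side is a continuous function of $c$ on the unit ball of $B(M_0)$ with the weak operator topology. It therefore has a maximum at some $c_0$. The contraction $c_0$ has a unitary dilation on $M_0\oplus M_0$, which we regard as a proper subspace of $M$. This dilation extends to a unitary $u$ on $M$ in infinitely many ways. For each extension, the compact operator $\pi_u(x)$ has norm $\|x\|$. So $x$ attains its norm at infinitely many inequivalent boundary representations.

If $M$ is separable, this applies to every finite matrix. Thus no finite matrix exposes a representation, and no representation peaks at a finite matrix, although Theorem \ref{Thm:peaking}(2) applies. If $M$ is nonseparable, it applies to every compact matrix, and $X$ has no exposed representation.
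\end{example}

Finally, some hypothesis on the envelope is needed in Theorem \ref{Thm:peaking}(2). The Cuntz algebra $\mathcal O_2$ has inequivalent irreducible representations, and all of them are faithful. So for $X=\mathcal O_2$ no representation peaks at a compact matrix. The same obstruction for strongly peaking representations is noted in \cite{DP}.

\section{Exposed representations of an operator system}\label{Sec:systems}

For an operator system $S$ it is natural to expose by a linear matrix inequality. We call a unital completely positive map $\pi:S\to B(H)$ an \emph{nc exposed point} if there is a selfadjoint contraction $h\in\K(S)$ with the following two properties. The space $\ker(1-\pi(h))$ is one-dimensional. A unital completely positive map $\phi$ on $S$ satisfies $\ker(1-\phi(h))\neq0$ if and only if $\pi$ is unitarily equivalent to a direct summand of $\phi$.

\begin{theorem}\label{Thm:systems}
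Suppose that $S$ is a separable operator system. Then $S$ is completely normed by those of its boundary representations that are nc exposed points.
\end{theorem}

\begin{proof}
By Corollary \ref{Cor:norming}, it suffices to show that every exposed representation $\pi$ of the operator space $S$ is equivalent to such a map. The TRO generated by $S$ is $C^*(S)$, and $\pi$ extends to an irreducible, hence nondegenerate, representation of this TRO. Since
\[
\pi(a)=\pi(1)\pi(1)^*\pi(a)=\pi(a)\pi(1)^*\pi(1)\qquad(a\in C^*(S)),
\]
the operator $\pi(1)$ is unitary. After replacing $\pi$ with $\pi(1)^*\pi$, we may assume that $\pi$ is an irreducible unital $*$-representation. Its restriction to $S$ is maximal, so it is a boundary representation of the operator system $S$.

Let $x$ expose $\pi$, with $\|x\|=1$ and with $\xi,\eta$ as in Definition \ref{Def:exposed}. Set
\[
h=\begin{bmatrix}0&x\\x^*&0\end{bmatrix}\in M_2(\K(S))\cong\K(S).
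\]
By \eqref{Eq:eigen}, $\pi(h)$ fixes $(\eta,\xi)$. So $\ker(1-\phi(h))\neq0$ whenever $\pi$ is a direct summand of $\phi$.

Conversely, let $\phi$ be unital and completely positive, and let $(\eta',\xi')$ be a nonzero vector fixed by $\phi(h)$. Then $\phi(x)\xi'=\eta'$ and $\phi(x)^*\eta'=\xi'$, so $\|\xi'\|=\|\eta'\|$. After scaling, $(\phi,\xi',\eta')$ is a norming triple for $x$. Taking $s=1$ in \eqref{Eq:intertwine} gives $v=w$. Thus $vH$ reduces $\phi$, and the corresponding summand is unitarily equivalent to $\pi$. When $\phi=\pi$, the isometry $v$ commutes with $\pi(S)$ and is therefore scalar. Hence $(\eta',\xi')$ is a multiple of $(\eta,\xi)$.
\end{proof}

The direct sum of these maps is a unital complete isometry, and hence a complete order embedding. By the Effros--Winkler separation theorem \cite{EW}, every matrix state of $S$ is then a pointwise limit of compressions of finite direct sums of nc exposed points. In this sense, exposed points can replace extreme points in the separable case of the noncommutative Krein--Milman theorem \cite[Theorem 6.4.2]{DK19}.

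The triple envelope of $S$ is its C*-envelope $C^*_e(S)$, whose linking algebra is $M_2(C^*_e(S))$. Theorem \ref{Thm:peaking} therefore yields the following extension of the classical density theorem for peak points.

\begin{corollary}
Suppose that $S$ is a separable operator system. If $C^*_e(S)$ has an essential ideal of type I, then $S$ is completely normed by the irreducible representations of $C^*_e(S)$ that peak at a compact matrix over $S$. If all the irreducible representations of $C^*_e(S)$ are finite-dimensional, then $S\subset C^*_e(S)$ is completely normed by its peaking representations in the sense of Arveson.
\end{corollary}

\end{document}
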